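\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{addendum}{Addendum}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\av}{av}

\title{A short proof of the B\'eguin--Crovisier--Le~Roux\\ realisation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'eguin, Crovisier and Le~Roux proved that every ergodic extension of a strictly ergodic homeomorphism of a compact manifold of dimension at least two is isomorphic to a strictly ergodic homeomorphism of the same manifold. Their proof combines a refined relative Jewett--Krieger theorem with the main theorem of their earlier paper on the Denjoy--Rees technique. We give a direct proof which uses neither result. It consists of one elementary proposition on towers and a passage to the limit. It also shows that the new homeomorphism can be taken equal to the old one outside an arbitrarily small ball, and smooth away from one point if the old one is smooth.
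\end{abstract}

\section{Introduction}

A homeomorphism is \emph{strictly ergodic} if it is minimal and has only one invariant Borel probability measure. We prove the main theorem of \cite{BCL2} (Theorem~1 there), in the more precise form, with a semi-conjugacy, that is also given in that paper.

\begin{theorem}[B\'eguin, Crovisier, Le~Roux]
Let $M$ be a compact topological manifold of dimension $d\ge2$, and let $F$ be a strictly ergodic homeomorphism of $M$ with invariant measure $m$. Let $(Y,\nu,S)$ be an invertible ergodic system on a standard Borel space which is an extension of $(M,m,F)$ through a map $p$.

Then there are a strictly ergodic homeomorphism $G$ of $M$, with invariant measure $v$, an isomorphism $\Phi$ from $(Y,\nu,S)$ to $(M,v,G)$, and a continuous surjection $P\colon M\to M$, such that $PG=FP$ everywhere and $P\Phi=p$ almost everywhere.
\end{theorem}

\paragraph{Previous work.}
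Jewett \cite{J} and Krieger \cite{Kr}, and also Hansel and Raoult \cite{HR}, constructed strictly ergodic models on Cantor sets. Weiss \cite{W,GW} did the same for extensions. Rees \cite{R} enriched the dynamics of a torus translation to obtain a minimal homeomorphism with positive entropy. The paper \cite{BCL1} developed her construction into a general technique with control of all invariant measures.

The only earlier proof of the Theorem known to us is the original one \cite{BCL2}. It has four stages.
\begin{enumerate}
\item A ``dynamically coherent'' Cantor set in $M$ is used to replace $F$ by a Cantor system with two ergodic measures.
\item Weiss's theorem is extended to such systems, and strengthened to give an open factor map.
\item The open extension is embedded in a skew product.
\item The skew product is realised on $M$ by Theorem~1.3 of \cite{BCL1}, the main result of that 58-page paper.
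\end{enumerate}

\paragraph{What is new.}
We replace all four stages by Proposition~\ref{step}, which works directly on the manifold. No Cantor model is constructed. Beyond elementary topology and measure theory, we use only Birkhoff's ergodic theorem and the Lusin--Souslin theorem: an injective Borel map between standard Borel spaces is a Borel isomorphism onto a Borel set \cite[Corollary~15.2]{Ke}. The proof also gives the following, which is not part of the statements in \cite{BCL2}.

\begin{addendum}
One can take $G=F$ outside any prescribed non-empty open set. If $M$ is smooth and $F$ is a $C^r$ diffeomorphism, $1\le r\le\infty$, one can arrange in addition that $G$ is a $C^r$ diffeomorphism from the complement of a point onto the complement of a point.
\end{addendum}

The realisation of circle rotations on the two-torus and the fibred Jewett--Krieger theorem are separate results of \cite{BCL2}. We neither use nor reprove them.

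\paragraph{The idea.}
As in \cite{R,BCL1}, the map $G$ is a limit of conjugates of $F$, and each new conjugacy commutes with $F$ along the columns of a tower of cubes. As in \cite{W,GW}, we sort orbit segments by their names and imitate only those with good statistics. Each name is represented by a marked point of a cube. The difficulty is that unique ergodicity requires correct ergodic averages at all the other points of the cube as well.

The new device is to put the marks \emph{on the boundary} of the cube. We first make the whole cube follow one typical orbit segment. We then pull each mark to its own itinerary along thin fingers, one passage through the previous tower at a time, in chronological order. At every moment the mark follows the beginning of one typical segment and the end of another, so its averages are correct. Since the mark is on the boundary, the next finger need only disturb points of the cube so close to the mark that their averages are correct too. One passage changes these averages very little. Thus errors never accumulate.

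\section{Cells and towers}

Fix a metric $\rho$ on $M$. The boundary of $M$ is a proper closed invariant set, so it is empty. By minimality $F$ has no periodic points, so $m$ has no atoms, and $m$ is positive on non-empty open sets. After discarding an invariant null set from $Y$, we assume that $p$ is Borel and $pS=Fp$ everywhere.

A homeomorphism of $M$ is \emph{supported in} an open set if it is the identity outside a compact subset of that set. A \emph{cell} is a set $\psi([-1,1]^d)$, where $\psi\colon\R^d\to M$ is a chart, that is, an open embedding. Homeomorphisms send cells to cells. The boundary of a cell is infinite, because $d\ge2$. We need three standard facts.

\begin{lemma}\label{cells}
\begin{enumerate}
\item[(i)] Let $O$ be a connected open set, $V$ an open set meeting $O$, and $C\subset O$ a point or a cell. Then some homeomorphism supported in $O$ sends $C$ into $V$.
\item[(ii)] If $C_1,\dots,C_l$ are disjoint cells in the interior of a cell $D$, then $\Int D\setminus\bigcup_i C_i$ is connected.
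\item[(iii)] Let $O$ be open and $\gamma>0$. There are finitely many disjoint cells in $O$, with $m$-null boundaries and with diameters and measures less than $\gamma$, which cover $O$ up to a set of measure less than $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group of homeomorphisms supported in $O$ has open orbits in $O$, so it is transitive on $O$. This settles the case of a point. A cell can first be contracted radially, in its chart, into any neighbourhood of its centre.

(ii) Enlarge the $C_i$ slightly in their charts, keeping them disjoint and inside $\Int D$. In each enlarged cell, a radial stretch fixing the outer boundary identifies the complement of $C_i$ with the complement of its centre. So the set is homeomorphic to $\R^d$ minus $l$ points, which is connected since $d\ge2$.

(iii) Cover $M$ by open metric balls $V_1,\dots,V_l$, each lying in a chart, with null boundaries and with diameters and measures less than $\gamma$. The disjoint open sets $(O\cap V_j)\setminus\bigcup_{i<j}\overline{V_i}$ cover $O$ up to a null set. Treat each of them in its chart. Translate the dyadic grid so that all its hyperplanes are null, and write the set as a countable union of closed dyadic cubes with disjoint interiors. Keep a sufficiently large finite number of cubes. Shrink each slightly about its centre, avoiding the countably many ratios that give a boundary of positive measure.
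\end{proof}

A \emph{window} is the interior of a cell with null boundary. By (iii), every non-empty open set contains a window.

A \emph{tower} $T$ over a window $W$ is a finite, possibly empty, family of disjoint cells $B\subset W$ with null boundaries, on each of which the first return time of $F$ to $W$ is a constant $\tau_B$. The cells $B$ are the \emph{bases}, and $\tau_B$ is the \emph{height} of $B$. The cells $F^iB$, $0\le i<\tau_B$, are the \emph{levels}, and their union is the \emph{column} of $B$. All the levels of $T$ are pairwise disjoint, and only the bases meet $W$. Let $|T|$ be the union of the levels, and put
\[
e(T)=\bigcup_{B\in T}\bigl(B\cup F^{\tau_B}B\bigr).
\]
This is a compact subset of $W$. Since $W$ is not compact, $W\setminus e(T)$ is a non-empty open set. It is disjoint from $|T|$.

A \emph{$T$-homeomorphism} is a homeomorphism $h$ supported in $\Int|T|$ which preserves each level and satisfies
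\[
h(F^ix)=F^ih(x)\qquad(x\in B\in T,\quad 0\le i<\tau_B).
\]
These form a group. A homeomorphism $u$ supported in the interior of a base $B$ determines a $T$-homeomorphism $\hat u$, equal to $F^iuF^{-i}$ on each level $F^iB$ and to the identity outside the column of $B$.

A \emph{marking} of $T$ is a Borel map $\phi\colon Y\to M$, equal to $p$ outside $p^{-1}|T|$, such that for each base $B$ the set $\phi(p^{-1}B)$ is a finite subset of $\partial B$ and
\[
\phi(S^iy)=F^i\phi(y)\qquad(y\in p^{-1}B,\quad 0\le i<\tau_B).
\]
A marking is specified by its values on the sets $p^{-1}B$.

If $x\notin e(T)$, then $F^{-1}x$ and $x$ either both lie outside $|T|$ or lie in consecutive levels of one column. Hence, for every $T$-homeomorphism $h$ and every marking $\phi$,
\begin{equation}\label{commute}
hFh^{-1}F^{-1}=\id\ \text{ outside } e(T),\qquad\quad
\phi(Sy)=F\phi(y)\ \text{ if } p(Sy)\notin e(T).
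\end{equation}

\section{The inductive step}

We write $\|\cdot\|$ for the maximum norm.

\begin{proposition}\label{step}
Let $T$ be a tower over $W$ with a marking $\phi$. Let $Z\subset M$ be a closed null set containing the boundaries of the levels of $T$. Let $\xi$ be a finite Borel partition of $Y$, let $f\colon M\to[-1,1]^n$ be continuous, and let $0<\eps<1/3$. Put $c=\int f\circ\phi\,d\nu$.

Then there are a tower $T'$ over a window $W'\subset W\setminus e(T)$, a marking $\phi'$ of $T'$, and a $T$-homeomorphism $h$ with the following properties.
\begin{enumerate}
\item[(a)] $W'$ and the levels of $T'$ have diameter less than $\eps$. The levels of $T'$ are disjoint from $Z$.
\item[(b)] Points of $p^{-1}|T'|$ in different atoms of $\xi$ have different images under $\phi'$.
\item[(c)] The set of $y\in p^{-1}|T'|$ with $\rho(h\phi'(y),\phi(y))<\eps$ has measure greater than $1-3\eps$.
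\item[(d)] The columns of $T'$ whose base $B$ satisfies
\[
\Bigl\|\frac1{\tau_B}\sum_{0\le i<\tau_B}f(hF^ix)-c\Bigr\|<4\eps\qquad\text{for every }x\in B
\]
have total measure greater than $1-3\eps$.
\item[(e)] Every open ball of radius $2\eps$ contains $h(L)$ for some level $L$ of $T'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $g=f-c$. Choose $\delta\in(0,\eps)$ such that $\rho(x,x')<\delta$ implies $\|g(x)-g(x')\|<\eps$. Let $N\ge1$ bound the heights of $T$. By Birkhoff's theorem for $S$ and $S^{-1}$, for almost every $y$ there is $K$ such that
\[
\Bigl\|\sum_{s\le i<t}g(\phi S^iy)\Bigr\|\le K+\frac\eps3\bigl(|s|+|t|\bigr)\qquad\text{for all integers }s\le t.
\]
Fix $K$ so large that the set $E$ of points satisfying this has $\nu(E)>1-\eps$. By minimality we can choose an integer $R>\max(3K,2N)/\eps$ such that any $R$ consecutive points of an $F$-orbit meet every open ball of radius $\eps$.

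\medskip\noindent\textbf{Step 1: the new tower.}
Since $F$ has no periodic points, there is a window $W'\subset W\setminus e(T)$ of diameter less than $\eps$ whose return times are all at least $R$. By minimality there is $R'$ such that any $R'$ consecutive points of an orbit meet $W'$. The open set
\[
W'\setminus\bigcup_{i=0}^{R'}F^{-i}(\partial W'\cup Z)
\]
has full measure in $W'$, and the return time is locally constant on it. Apply Lemma~\ref{cells}(iii) to this set. The resulting cells form a tower $T'$ over $W'$ whose levels avoid $Z$. Each column has measure less than $R'\gamma$. So does $M\setminus|T'|$, since it is covered by the sets $F^i(W'\setminus|T'|)$, $0\le i<R'$. Take $\gamma<\eps/R'$ so small that all levels have diameter less than $\delta$. Then (a) holds.

Let $B$ be a base of $T'$. A \emph{passage} of $B$ is an integer interval $[t,t+\tau_D)$, where $0\le t<\tau_B$ and $D$ is a base of $T$ with $F^tB\subset D$. Each level of $T'$ is connected and avoids $Z$, so it lies either in the interior of a level of $T$ or outside $|T|$. Moreover $B$ and $F^{\tau_B}B$ lie in $W'$, hence outside $|T|$. It follows that the passages of $B$ are disjoint subintervals of $[0,\tau_B)$, each of length at most $N$, and that $F^iB$ is disjoint from $|T|$ at all other times $i\in[0,\tau_B)$.

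\medskip\noindent\textbf{Step 2: names and marks.}
Let $B$ be a base of $T'$. The \emph{name} of $y\in p^{-1}B$ is the list of the points $\phi(S^iy)$, for $i$ in a passage, together with the list of the atoms of $\xi$ containing $S^iy$, for $0\le i<\tau_B$. There are finitely many names $w$. Assign to them distinct points $a_w\in\partial B$, called \emph{marks}, and put $\phi'(y)=a_w$ if $y$ has name $w$. This specifies a marking $\phi'$ of $T'$. The point $\phi'(S^iy)=F^ia_w$ determines $B$, $i$ and $w$, so (b) holds.

Call $y\in p^{-1}B$ \emph{good} if $S^jy\in E$ for some $0\le j<\tau_B$. In that case
\begin{equation}\label{good}
\Bigl\|\sum_{s\le i<t}g(\phi S^iy)\Bigr\|\le K+\tfrac23\eps\tau_B<\eps\tau_B\qquad(0\le s\le t\le\tau_B).
\end{equation}
Set aside one base $B_0$ of $T'$. Call a base $B\ne B_0$ \emph{active} if $p^{-1}B$ contains a good point. Let $E'$ be the set of points of $E$ that project into $|T'|$ but not into the column of $B_0$. Then $\nu(E')>1-3\eps$. Every point of $E'$ has the form $S^iy$, where $y$ is a good point over an active base $B$ and $0\le i<\tau_B$. In particular, the columns of the active bases have total measure greater than $1-3\eps$.

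\medskip\noindent\textbf{Step 3: two moves.}
Let $h$ be any $T$-homeomorphism and $B$ a base of $T'$. Say that $x\in B$ \emph{follows} $y\in p^{-1}B$ at time $i\in[0,\tau_B)$ if
\[
\rho(hF^ix,\phi S^iy)<\delta.
\]
Outside the passages this is automatic, since the two points are then $F^ix$ and $F^ip(y)$, which both lie in the level $F^iB$.

Given a passage $I$ of $B$ and a point $y\in p^{-1}B$, we can replace $h$ by a new $T$-homeomorphism in either of the following ways.
\begin{description}
\item[Block move.] Make every point of $B$ follow $y$ during $I$. On $|T'|$, the map $h$ changes only in the sets $F^iB$, $i\in I$.
\item[Finger move.] Given $a\in\partial B$ and a neighbourhood $U$ of $a$ in $B$, make $a$ follow $y$ during $I$. On $|T'|$, the map $h$ changes only in the sets $F^iU$, $i\in I$.
\end{description}

To see this, write $I=[t,t+\tau_D)$, and put
\[
C=F^tB\subset\Int D,\qquad q=\phi(S^ty)\in\partial D,\qquad \Omega=\Int D\setminus|T'|.
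\]
Since $q\in\partial D$, we have $h(q)=q$. So $q$ has an open neighbourhood $V$ such that $\rho(F^jh(z),F^jq)<\delta$ for all $z\in V$ and $0\le j<\tau_D$. The set $V$ meets $\Omega$, because $|T'|\cap D$ is a compact subset of $\Int D$. By Lemma~\ref{cells}(ii), both $\Omega$ and $\Omega\cup C$ are connected open sets.

For the block move, Lemma~\ref{cells}(i) gives $u$ supported in $\Omega\cup C$ with $u(C)\subset V$.

For the finger move, take a connected open neighbourhood $U'\subset\Int D$ of $F^ta$ with $U'\cap|T'|\subset F^tU$. Since $F^ta\in\partial C$, the set $U'$ meets $\Omega$, so $\Omega\cup U'$ is connected. Lemma~\ref{cells}(i) gives $u$ supported in $\Omega\cup U'$ with $u(F^ta)\in V$.

In both cases replace $h$ by $h\hat u$. For $x\in B$ and $0\le j<\tau_D$ we have
\[
h\hat u(F^{t+j}x)=F^jh(uF^tx),\qquad \phi(S^{t+j}y)=F^jq.
\]
So $x$ now follows $y$ during $I$ whenever $u(F^tx)\in V$. By Step~1, $|T'|\cap F^jD=F^j(|T'|\cap D)$ for $0\le j<\tau_D$. Hence $\hat u$ fixes every point of $|T'|$ outside the stated sets.

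\medskip\noindent\textbf{Step 4: construction of $h$.}
Start from $h=\id$ and treat the active bases one at a time. The moves made for one base do not change $h$ on the other columns of $T'$. Fix an active base $B$ and a good point $y_0\in p^{-1}B$. For the current $h$, put
\[
\av_h(x)=\frac1{\tau_B}\sum_{0\le i<\tau_B}g(hF^ix)\qquad(x\in B).
\]
This is a continuous function of $x$. The choice of $\delta$ and two applications of \eqref{good} give the following.
\begin{itemize}
\item[$(*)$] If, for some $0\le t\le\tau_B$, the point $x$ follows a good point during $[0,t)$ and follows $y_0$ during $[t,\tau_B)$, then $\|\av_h(x)\|<3\eps$.
\end{itemize}
First make one block move for each passage, so that every point of $B$ follows $y_0$ at all times. By $(*)$ we then have
\begin{equation}\label{invariant}
\|\av_h(x)\|<4\eps\qquad\text{for all }x\in B.
\end{equation}

Next consider in turn each name $w$ borne by a good point over $B$, and choose such a point $y_w$. Go through the passages $I=[t,t+\tau_D)$ \emph{in increasing order}. For each of them make a finger move, so that $a_w$ follows $y_w$ during $I$. The neighbourhood $U$ is always chosen to contain no other mark, so the itineraries of the other marks do not change. Therefore, just before this move, $a_w$ follows $y_w$ during $[0,t)$ and $y_0$ during $[t,\tau_B)$. By $(*)$ and continuity we can also choose $U$ so small that, just before the move,
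\[
\|\av_h(x)\|<3\eps\qquad\text{for all }x\in U.
\]
The move does not change $\av_h$ on $B\setminus U$. On $U$ it changes at most $N$ terms of the sum, so it changes $\av_h$ by at most $2N/R<\eps$. Thus \emph{every finger move preserves \eqref{invariant}}.

After finitely many moves all active bases have been treated, and \eqref{invariant} gives (d). If $y$ is a good point with name $w$ over an active base $B$, then $a_w$ follows $y_w$, and hence $y$, at all times. This says that $\rho(h\phi'S^iy,\phi S^iy)<\delta$ for $0\le i<\tau_B$. So the set in (c) contains $E'$, which proves (c). Finally, $h$ is the identity on the column of $B_0$. This column has at least $R$ levels, each of diameter less than $\eps$, so (e) holds by the choice of $R$.
\end{proof}

\section{Proof of the Theorem}

Fix a dense sequence $(f_j)_{j\ge1}$ in $C(M,[-1,1])$. Fix finite Borel partitions $\xi_1,\xi_2,\dots$ of $Y$, each refining the previous one, which together separate points. Start with the empty tower $T_0$ over any window $W_0$, with $\phi_0=p$, $H_0=\id$ and $\sigma_0=1$.

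At stage $n\ge1$, choose $0<\eps_n<2^{-n}/3$ such that
\begin{equation}\label{modulus}
\rho(x,x')<2\eps_n\quad\Longrightarrow\quad\rho(H_{n-1}x,H_{n-1}x')<2^{-n}\sigma_{n-1}.
\end{equation}
Apply Proposition~\ref{step} to $T_{n-1}$ and $\phi_{n-1}$, with $\xi=\xi_n$, $f=(f_1,\dots,f_n)\circ H_{n-1}$ and $\eps=\eps_n$. Take for $Z$ the union of the boundaries of all levels of $T_0,\dots,T_{n-1}$. We obtain a tower $T_n$ over $W_n$, a marking $\phi_n$, and a $T_{n-1}$-homeomorphism $h_n$. Write $(c_{n,1},\dots,c_{n,n})$ for the vector $c$, and put
\[
H_n=H_{n-1}h_n,\qquad G_n=H_nFH_n^{-1},\qquad \Phi_n=H_n\phi_n,
\]
with $G_0=F$ and $\Phi_0=p$. Choose $\sigma_n\in(0,\sigma_{n-1}]$ such that distinct points of the finite set $\Phi_n(p^{-1}|T_n|)$ are at least $\sigma_n$ apart.

\paragraph{The homeomorphism $G$.}
The windows $W_n$ decrease, and $W_n$ is disjoint from $|T_{n-1}|$. So $H_n=h_1\cdots h_n$ is the identity on $W_n$. By \eqref{commute}, the homeomorphism $k_n=h_nFh_n^{-1}F^{-1}$ is the identity outside $e(T_{n-1})\subset W_{n-1}\setminus W_n$. It therefore commutes with $H_{n-1}$, and
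\[
G_n=H_{n-1}k_nFH_{n-1}^{-1}=k_nG_{n-1}=k_n\cdots k_1F.
\]
Let $k$ be the bijection of $M$ equal to $k_n$ on $W_{n-1}\setminus W_n$ for every $n$, and to the identity elsewhere. The maps $k$ and $k_n\cdots k_1$ preserve $W_n$ and agree outside it, and the diameter of $W_n$ tends to $0$. So $k$ is a uniform limit of continuous maps, and hence is a homeomorphism. Put $G=kF$. Then $G_n\to G$ uniformly, and $G(x)=G_n(x)$ whenever $G_n(x)\notin W_n$. Since $H_n(W_n)=W_n$ and only the bases of $T_n$ meet $W_n$, induction on $i$ gives
\begin{equation}\label{columns}
G^i(H_nx)=H_n(F^ix)\qquad(x\in B\in T_n,\quad 0\le i<\tau_B).
\end{equation}

\paragraph{The semi-conjugacy $P$.}
We have $H_{n+1}^{-1}=h_{n+1}^{-1}H_n^{-1}$, and by (a) the map $h_{n+1}^{-1}$ moves points by less than $\eps_n$. So $H_n^{-1}$ converges uniformly to a continuous surjection $P$. From $H_n^{-1}G_n=FH_n^{-1}$ we get $PG=FP$.

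Let $L$ be a level of $T_n$. For $l\ge n$, each level of $T_l$ is contained in $L$ or disjoint from it, by the choice of $Z$. Hence $h_{l+1}(L)=L$, and so $H_l(L)=H_n(L)$ for all $l\ge n$. If $P(x)\in\Int L$, then $H_l^{-1}(x)\in L$ for large $l$. Therefore
\begin{equation}\label{fibres}
P^{-1}(\Int L)\subset H_n(L).
\end{equation}

\paragraph{Minimality.}
Let $x\in M$ and $n\ge1$. Apply (e) to the ball centred at $H_{n-1}^{-1}x$. By \eqref{modulus}, we get a level $L$ of $T_n$ such that $H_n(L)$ lies within $2^{-n}$ of $x$. The image under $P$ of any $G$-orbit is an $F$-orbit, so it meets $\Int L$. By \eqref{fibres} the $G$-orbit meets $H_n(L)$. Thus every $G$-orbit is dense.

\paragraph{Unique ergodicity.}
Let $\lambda$ be a $G$-invariant probability measure. Then $P_*\lambda=m$, since $F$ is uniquely ergodic. Fix $j\le n$. Let $B$ range over the bases of $T_n$ that satisfy the inequality in (d), and put $\widetilde B=P^{-1}(\Int B)$. The sets
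\[
G^i\widetilde B=P^{-1}(\Int F^iB),\qquad 0\le i<\tau_B,
\]
are pairwise disjoint. Their union $X$ has $\lambda(X)>1-3\eps_n$, because levels have null boundaries. By \eqref{fibres}, \eqref{columns} and (d),
\[
\Bigl|\sum_{0\le i<\tau_B}\bigl(f_j(G^ix)-c_{n,j}\bigr)\Bigr|<4\eps_n\tau_B\qquad(x\in\widetilde B).
\]
Integrating over $\widetilde B$ and summing over $B$ gives $\bigl|\int_X(f_j-c_{n,j})\,d\lambda\bigr|\le4\eps_n$. Since $|f_j-c_{n,j}|\le2$, it follows that
\[
\Bigl|\int f_j\,d\lambda-c_{n,j}\Bigr|\le10\eps_n.
\]
So $\int f_j\,d\lambda=\lim_n c_{n,j}$ does not depend on $\lambda$. Hence $G$ has exactly one invariant probability measure $v$.

\paragraph{The isomorphism $\Phi$.}
By (c), \eqref{modulus} and the Borel--Cantelli lemma, almost every $y$ satisfies, for all large $n$,
\[
p(y)\in|T_n|\qquad\text{and}\qquad\rho(\Phi_ny,\Phi_{n-1}y)<2^{-n}\sigma_{n-1}.
\]
The set $\bigcap_nW_n$ has at most one point, so almost every $y$ also satisfies $p(Sy)\notin W_n$ for all large $n$. Let $Y_0$ be an invariant Borel set of full measure on which these statements hold. On $Y_0$ the maps $\Phi_n$ converge to a Borel map $\Phi$, and for each $y\in Y_0$,
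\[
\rho(\Phi y,\Phi_ny)\le2^{-n}\sigma_n\qquad\text{for all large }n.
\]

Let $y\ne y'$ be points of $Y_0$. For large $n$ they lie in $p^{-1}|T_n|$ and in different atoms of $\xi_n$. By (b), $\rho(\Phi_ny,\Phi_ny')\ge\sigma_n$. So $\rho(\Phi y,\Phi y')\ge(1-2^{1-n})\sigma_n>0$. Thus $\Phi$ is injective, and by the Lusin--Souslin theorem it is a Borel isomorphism from $Y_0$ onto a Borel subset of $M$.

For $y\in Y_0$ and large $n$, \eqref{commute} gives $\Phi_n(Sy)=G_n\Phi_n(y)$. In the limit, $\Phi S=G\Phi$ on $Y_0$. So $\Phi_*\nu$ is $G$-invariant, and hence equal to $v$. Therefore $\Phi$ is an isomorphism from $(Y,\nu,S)$ to $(M,v,G)$.

Finally, $\rho(\phi_ny,p(y))<\eps_n$ by (a), so on $Y_0$ we have
\[
P\Phi=\lim_nH_n^{-1}\Phi_n=\lim_n\phi_n=p.
\]
This proves the Theorem.\qed

\begin{proof}[Proof of the Addendum]
We have $G=kF$ with $k=\id$ outside $W_0$. Given a non-empty open set $U$, choose $W_0\subset F(U)$. Then $G=F$ outside $U$.

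In the smooth case, use only $C^r$ charts to define cells. The homeomorphisms in Lemma~\ref{cells}(i) can then be taken to be $C^r$ diffeomorphisms: in charts, use the flows of constant or radial vector fields multiplied by bump functions. All the maps $h_n$ and $k_n$ are then $C^r$ diffeomorphisms. Let $\{z\}=\bigcap_n\overline{W_n}$. The map $k$ fixes $z$, and near any other point it equals some $k_n\cdots k_1$. So $G$ is a $C^r$ diffeomorphism from $M\setminus\{F^{-1}z\}$ onto $M\setminus\{z\}$.
\end{proof}

For example, let $F$ be a minimal translation of the two-torus and let $S$ be its product with a Bernoulli shift. We obtain a strictly ergodic homeomorphism with positive entropy which equals $F$ outside a small disc and is $C^\infty$ except at one point. It cannot be made a $C^\infty$ diffeomorphism of the whole torus, because by Katok's theorem \cite{Ka} a $C^{1+\alpha}$ diffeomorphism of a compact surface with positive entropy has periodic points.

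\end{document}
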